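# SMALL MAXIMAL FAMILIES AT SUCCESSOR CARDINALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** On $\omega$, iteration along a template makes the almost disjointness number $\mathfrak a$ and its relatives $\mathfrak a_e$, $\mathfrak a_p$ and $\mathfrak a_g$ larger than $\mathfrak b=\mathfrak d$. We prove two theorems which rule out higher analogues of these results. If $\kappa=\kappa^{<\kappa}$ is a successor cardinal, then $\mathfrak a_e(\kappa)$, $\mathfrak a_p(\kappa)$ and $\mathfrak a_g(\kappa)$ are at most $\mathfrak d(\kappa)$, and all three equal $\mathfrak b(\kappa)$ unless $\mathfrak b(\kappa)<\mathfrak d(\kappa)=2^\kappa$. Under CH, $\mathfrak b(\omega_1)=\mathfrak d(\omega_1)$ implies $\mathfrak a(\omega_1)=\mathfrak b(\omega_1)$; the same conclusion follows from $\diamondsuit^*$.

## 1. Introduction

This paper concerns cardinal characteristics of the generalised Baire space; see [CS95], [BBFM18] and [KLLS16] for background. Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and *small* means "of size less than $\kappa$". The relations $<^*$, $\le^*$ and $=^*$ are taken modulo small sets. Two sets are *almost disjoint* if their intersection is small, and two functions are *eventually different* if they agree only on a small set. A permutation group is *cofinitary* if each element other than the identity has a small set of fixed points. We consider

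- $\mathfrak b(\kappa)$ and $\mathfrak d(\kappa)$, the least sizes of an unbounded and of a cofinal subset of $(\kappa^\kappa,\le^*)$,
- $\mathfrak a(\kappa)$, the least size of a maximal almost disjoint (mad) family in $[\kappa]^\kappa$ with at least $\kappa$ members,
- $\mathfrak a_e(\kappa)$ and $\mathfrak a_p(\kappa)$, the least sizes of a maximal eventually different family of functions in $\kappa^\kappa$ and of permutations of $\kappa$, respectively,
- $\mathfrak a_g(\kappa)$, the least size of a maximal cofinitary group on $\kappa$, and
- $\mathrm{non}(\mathcal M_\kappa)$, the least size of a subset of $\kappa^\kappa$ which is not a union of $\kappa$ nowhere dense sets in the bounded topology.

Shelah [She04] introduced template iterations to prove the consistency of $\aleph_2=\mathfrak b=\mathfrak d<\mathfrak a$. The method also lifts $\mathfrak a_e$, $\mathfrak a_p$ and $\mathfrak a_g$ above $\mathfrak d$ (see [Bre02], [FT15]). The value $\aleph_2$ is optimal, since $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$ by recent work of Pelayo Gómez [Pel26]. We address the problem of whether these separations can occur at uncountable $\kappa$.

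The earlier ZFC results concern the value $\kappa^+$. Blass, Hyttinen and Zhang [BHZ] proved that $\mathfrak d(\kappa)=\kappa^+$ implies $\mathfrak a(\kappa)=\kappa^+$, and Raghavan and Shelah [RS18] weakened the hypothesis to $\mathfrak b(\kappa)=\kappa^+$. For $\kappa=\rho^+$, Fischer and Soukup [FSo21] showed that $\mathfrak b(\kappa)=\kappa^+$ implies $\mathfrak a_e(\kappa)=\mathfrak a_p(\kappa)=\kappa^+$, and also $\mathfrak a_g(\kappa)=\kappa^+$ if $2^{<\rho}=\rho$. Raghavan and Shelah ask whether $\mathfrak b(\kappa)=\kappa^{++}$ implies $\mathfrak a(\kappa)=\kappa^{++}$, noting that their proof does not step up [RS18, Section 4].

For $\mathfrak a_e$, $\mathfrak a_p$ and $\mathfrak a_g$ we settle the problem at every successor $\kappa=\kappa^{<\kappa}$: none of them can exceed $\mathfrak d(\kappa)$ (Theorem 4.1). For $\mathfrak a$ we show that under CH, Shelah's configuration $\mathfrak b=\mathfrak d<\mathfrak a$ is impossible at $\omega_1$, whatever the value of $\mathfrak d(\omega_1)$ (Theorem 3.1). We do not prove $\mathfrak a(\omega_1)\le\mathfrak d(\omega_1)$ outright, and we answer the question of Raghavan and Shelah only for $\kappa=\omega_1$ under an additional hypothesis (Corollary 3.2).[^1]

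[^1]: Raghavan and Shelah have announced in lectures that $\mathfrak d(\kappa)<\mathfrak a(\kappa)$ is consistent relative to a supercompact cardinal; we have not seen a proof. By Theorem 3.1, a model of CH and $\mathfrak d(\omega_1)<\mathfrak a(\omega_1)$ must satisfy $\mathfrak b(\omega_1)<\mathfrak d(\omega_1)$.

A template repeatedly inserts new functions into the cuts of a scale. At uncountable $\kappa$ the order $<^*$ is well-founded, as in the rank theory of Galvin and Hajnal [GH75], so one can choose increasing sequences whose cuts of large cofinality cannot be filled. Both of our proofs rest on such sequences.

We write $T:=\kappa^{<\kappa}$ and $|t|$ for the length of $t\in T$. Fix a bijection $t\mapsto\ulcorner t\urcorner$ from $T$ onto $\kappa$. For $b\in\kappa^\kappa$ let
$$K_b:=\{\ulcorner b{\restriction}\xi\urcorner\mid\xi<\kappa\}.$$
These sets have size $\kappa$ and are pairwise almost disjoint.

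Section 2 extracts a combinatorial principle from well-foundedness. Sections 3 and 4, which are independent of each other, apply it to mad families and to cofinitary groups. Section 5 lists open questions.

## 2. Tests for Increasing Sequences

**Definition 2.1.** Let $X\subseteq\kappa^\kappa$. A *test* for $X$ is a function $\varphi\colon T\to\kappa$ which is bounded on $\{b{\restriction}\xi\mid\xi<\kappa\}$ for each $b\in X$.

Given an ideal, we call its members *null* and all other subsets of the underlying set *positive*.

**Definition 2.2.** Let $\Phi$ be a set of tests for $X$. The pair $(X,\Phi)$ is *decisive* if the following holds. Suppose that $L$ carries a proper $\kappa$-complete ideal, that $t_x\in T$ for $x\in L$, and that $\mathcal C$ is a family of at most $\kappa$ subsets of $L$ such that

$(*)$ for every $\varphi\in\Phi$ and every positive $P\subseteq L$, there is $C\in\mathcal C$ such that $P\cap C$ is positive and $x\mapsto\varphi(t_x)$ is bounded on $C$.

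Then $\{x\in L\mid t_x\subseteq b\}$ is positive for some $b\in X$.

**Theorem 2.3.** *Let $\mu>\kappa$ be a cardinal such that $\kappa^\kappa$ contains a $<^*$-increasing sequence of length $\mu$; for instance, let $\mu=\mathfrak b(\kappa)$. Then there is a decisive pair $(X,\Phi)$ with $|X|=\mu$ and $|\Phi|\le\mu$.*

*Proof.* **The set $X$:** The order $<^*$ is well-founded on $(\kappa+1)^\kappa$. Indeed, a descending $\omega$-sequence, evaluated above all its exceptional sets, would give a descending sequence of ordinals.

Let $\langle e_\delta\mid\delta<\mu\rangle$ be increasing, and let $e_\mu$ be constant with value $\kappa$. For $\delta\le\mu$ with $\mathrm{cf}(\delta)>\kappa$, choose a $<^*$-minimal element $f_\delta$ of
$$U_\delta:=\{f\in(\kappa+1)^\kappa\mid f\le^* e_\delta\text{ and }e_\gamma<^*f\text{ for all }\gamma<\delta\}.$$
If $\delta<\mu$, we may take $f_\delta\in\kappa^\kappa$. For all other $\delta\le\mu$ put $f_\delta:=e_\delta$. Then $f_\gamma\le^*e_\gamma<^*f_\delta$ whenever $\gamma<\delta$. Let
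$$X:=\{b\in\kappa^\kappa\mid b=^*f_\beta\text{ for some }\beta<\mu\}.$$
Since $\kappa^{<\kappa}=\kappa$, we have $|X|=\mu$.

**The tests:** Write $t<_\zeta f$ if $t(\xi)<f(\xi)$ for all $\xi$ with $\zeta\le\xi<|t|$, and similarly for $\le$, $=$, $\ge$ and $>$. All these statements are vacuously true if $\zeta\ge|t|$. For $0<\delta\le\mu$ with $\mathrm{cf}(\delta)\le\kappa$, including successors, fix a sequence $\langle\gamma^\delta_i\mid i<\kappa\rangle$ whose range is cofinal in $\delta$. Let $\Phi$ consist of the following functions:

- for $\xi<\kappa$, $\varphi^0_\xi(t):=\ulcorner t{\restriction}\xi\urcorner$;
- for $\delta<\mu$, $\varphi^1_\delta(t)$ is the least $\zeta$ such that $t<_\zeta f_\delta$ or $t=_\zeta f_\delta$ or $t>_\zeta f_\delta$;
- $\varphi^1_\mu(t)$ is the least $\zeta$ such that $t<_\zeta f_\mu$;
- for $\delta\le\mu$ with $\mathrm{cf}(\delta)\le\kappa$, $\varphi^2_\delta(t)$ is the least $\zeta$ such that $t\ge_\zeta f_\delta$, or $t\le_\zeta f_{\gamma^\delta_i}$ for some $i<\zeta$ (omit the second alternative if $\delta=0$).

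These are tests for $X$ because the sequence of the $f_\delta$ is $<^*$-increasing.

**Decisiveness:** Assume $(*)$, and suppose that $\{x\mid t_x\subseteq b\}$ is null for every $b\in X$. By $(*)$ and $\kappa$-completeness, for each $\varphi\in\Phi$ every positive set has a positive subset on which $\varphi(t_x)$ is constant. We first note that
$$\{x\mid t_x=_\zeta f_\beta\}\text{ is null for all }\beta<\mu\text{ and }\zeta<\kappa.\tag{1}$$
Otherwise $t_x{\restriction}\zeta$ has a constant value $r$ on a positive subset of this set, and there $t_x\subseteq r\cup f_\beta{\restriction}[|r|,\kappa)\in X$. In particular, $\{x\mid|t_x|\le\zeta\}$ is null for each $\zeta$.

Let $\delta\le\mu$ be least such that, for some $\zeta_0$, the set
$$P:=\{x\mid t_x<_{\zeta_0}f_\delta\}$$
is positive. The test $\varphi^1_\mu$ shows that there is such a $\delta$. We claim that
$$\{x\mid t_x\le_\zeta f_\gamma\}\text{ is null for all }\gamma<\delta\text{ and }\zeta<\kappa.\tag{2}$$
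Otherwise, take a positive subset on which $\varphi^1_\gamma(t_x)\le\zeta'$, where $\zeta'\ge\zeta$. The part where $t_x<_{\zeta'}f_\gamma$ is null by the choice of $\delta$. The part where $t_x=_{\zeta'}f_\gamma$ is null by (1). On the part where $t_x>_{\zeta'}f_\gamma$ we have $|t_x|\le\zeta'$, so it is null as well. This proves (2).

Suppose that $\mathrm{cf}(\delta)\le\kappa$. Take a positive subset of $P$ on which $\varphi^2_\delta(t_x)\le\zeta$, where $\zeta\ge\zeta_0$. Each of its elements satisfies $|t_x|\le\zeta$, or $t_x\le_\zeta f_{\gamma^\delta_i}$ for some $i<\zeta$. Thus it is covered by fewer than $\kappa$ null sets, a contradiction.

Hence $\mathrm{cf}(\delta)>\kappa$. For each $\gamma<\delta$, choose $C_\gamma\in\mathcal C$ and $\zeta(\gamma)\ge\zeta_0$ such that $P\cap C_\gamma$ is positive and $\varphi^1_\gamma(t_x)\le\zeta(\gamma)$ on $C_\gamma$. There are at most $\kappa$ such pairs, so a single pair $(C,\zeta)$ serves a cofinal set $\Gamma\subseteq\delta$. By (2), for each $\gamma\in\Gamma$ we have $t_x>_\zeta f_\gamma$ for all $x\in P\cap C$ outside a null set.

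For each $\xi\ge\zeta$, use $\varphi^0_{\xi+1}$ to find a positive subset of $P\cap C$ on which $|t_x|>\xi$ and $t_x(\xi)$ is constant. Call the constant value $f(\xi)$. Then
$$f_\gamma(\xi)<f(\xi)<f_\delta(\xi)\qquad\text{for all }\gamma\in\Gamma\text{ and }\xi\ge\zeta.$$
Extending $f$ by zeros, we get $f\in U_\delta$ and $f<^*f_\delta$. This contradicts the minimality of $f_\delta$. $\square$

## 3. Mad Families on $\omega_1$

In this section $\kappa=\omega_1$, so our standing assumption is CH. We use $\diamondsuit^*$ in its formulation for functions: there are countable sets $\mathcal D_\xi\subseteq\omega_1^{\,\xi}$ such that, for each $b\in\omega_1^{\omega_1}$, we have $b{\restriction}\xi\in\mathcal D_\xi$ for club many $\xi$.

**Theorem 3.1.** *Assume* CH.

(a) *If $\omega_1^{\omega_1}$ contains a $<^*$-increasing sequence of length $\mathfrak d(\omega_1)$, then $\mathfrak a(\omega_1)\le\mathfrak d(\omega_1)$.*

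(b) *If $\diamondsuit^*$ holds, then $\mathfrak a(\omega_1)\le\mathfrak b(\omega_1)$.*

**Corollary 3.2.** *Under* CH, *each of the following implies $\mathfrak a(\omega_1)=\mathfrak b(\omega_1)$:*
$$\mathfrak b(\omega_1)=\mathfrak d(\omega_1),\qquad \mathfrak d(\omega_1)\le\aleph_3,\qquad \diamondsuit^*.$$

*Proof.* We always have $\mathfrak b(\kappa)\le\mathfrak a(\kappa)$ (see [BFFM17]), and there is always an increasing sequence of length $\mathfrak b(\kappa)$. The only case not covered by Theorem 3.1 is $\aleph_2=\mathfrak b(\omega_1)<\mathfrak d(\omega_1)=\aleph_3$. There $\mathfrak a(\omega_1)=\aleph_2$ by the theorem of [RS18] quoted above. $\square$

The mad family will have countably many levels. A variant of Ulam's matrix [Ula30] ensures that every uncountable set has a large projection at some level. The main task is to catch the set at that level while avoiding the finitely many lower levels.

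Let $\mu:=\mathfrak d(\omega_1)$ in case (a) and $\mu:=\mathfrak b(\omega_1)$ in case (b), and fix $(X,\Phi)$ as in Theorem 2.3. Apart from this, the hypotheses of (a) and (b) enter only through the next lemma.

**Lemma 3.3.** *Let $I$ be a non-empty set of size at most $\mu$. There are $\ell_b\in I$ and $F_b\in\omega_1^{\omega_1}$, for $b\in X$, with the following property. For every $\ell\in I$ and every $G\colon T\to\omega_1$, there is $b\in X$ such that $\ell_b=\ell$ and $G(b{\restriction}\xi)<F_b(\xi)$ for uncountably many $\xi$.*

*Proof.* In case (a), take a family $\mathcal H$ of $\mu$ functions from $T$ to $\omega_1$ such that every $G$ lies strictly below one of them outside a countable set. Let $b\mapsto(\ell_b,H_b)$ map $X$ onto $I\times\mathcal H$, and put $F_b(\xi):=H_b(b{\restriction}\xi)$.

In case (b), we use [CS95, Theorem 6]: there is $\mathcal F\subseteq\omega_1^{\omega_1}$ of size $\mathfrak b(\omega_1)$ such that every function is exceeded on a stationary set by some member of $\mathcal F$. Let $b\mapsto(\ell_b,F_b)$ map $X$ onto $I\times\mathcal F$. Given $\ell$ and $G$, choose $b$ such that $\ell_b=\ell$ and $\sup G[\mathcal D_\xi]<F_b(\xi)$ for stationarily many $\xi$. Stationarily many of these $\xi$ also satisfy $b{\restriction}\xi\in\mathcal D_\xi$. $\square$

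In the next definitions and lemmata, $\nu$ is a countable ordinal and $v\colon\omega_1\to\omega_1^{\,\nu}$ is injective. Products of ordinals are ordinal products.

**Definition 3.4.** Let $s\in T$ with $|s|<\nu$, and let $b\in X$. A set $A\subseteq\omega_1$ *follows $(s,b)$ under $v$* if

- $s\subseteq v(x)$ and $v(x)(|s|)\in K_b$ for all $x\in A$, and
- $x\mapsto v(x)(|s|)$ is countable-to-one on $A$.

**Definition 3.5.** A *certificate* for $v$ is a function $\psi\colon\omega_1\to\omega_1$ of one of the following forms. Here $\zeta<\omega_1$ is a parameter, and $\psi(x):=0$ whenever the stated condition fails.

(C1) For a limit ordinal $i\le\nu$: $\psi(x):=\ulcorner v(x){\restriction}i\urcorner$ if all entries of $v(x){\restriction}i$ are below $\zeta$.

(C2) For $j<\nu$ and $\varphi\in\Phi$: $\psi(x):=\varphi(t)$, where $\ulcorner t\urcorner=v(x)(j)$, if $\ulcorner v(x){\restriction}j\urcorner<\zeta$.

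(C3) For $j<\nu$ and $b'\in X$: $\psi(x):=v(x)(j)$ if $\ulcorner v(x){\restriction}j\urcorner<\zeta$ and $v(x)(j)\in K_{b'}$.

There are at most $\mu$ certificates for $v$.

**Lemma 3.6.**

(i) *Sets which follow different pairs under $v$ are almost disjoint.*

(ii) *Let $\psi$ be a certificate for $v$. Only countably many pairs $(s,b)$ are followed by an uncountable set on which $\psi$ is countable-to-one.*

*Proof.* (i) Let $A$ and $A'$ follow $(s,b)$ and $(s',b')$. If $s$ and $s'$ are incomparable, then $A\cap A'=\varnothing$. Otherwise we may assume $s\subseteq s'$. On $A\cap A'$, the value $v(x)(|s|)$ is constant if $s\ne s'$, and lies in the countable set $K_b\cap K_{b'}$ if $s=s'$. Hence $A\cap A'$ is countable.

(ii) Let $A$ be such a set, and let $k:=|s|$. After removing countably many points, $\psi$ does not vanish on $A$. On $A$, the sequence $v(x){\restriction}k$ is constant and the value $v(x)(k)$ is unbounded.

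Form (C1) is impossible: if $k<i$ then $v(x)(k)<\zeta$ on $A$, and if $k\ge i$ then $\psi$ is constant on $A$. For (C2) and (C3), $k<j$ is impossible because $v(x){\restriction}j$ takes only countably many values on $A$, while $k>j$ makes $\psi$ constant on $A$. So $k=j$.

Now (C2) is impossible, since $\varphi$ is bounded on the initial segments of $b$. For (C3), we get $\ulcorner s\urcorner<\zeta$, and $b=b'$ because $K_b\cap K_{b'}$ is uncountable. $\square$

**Definition 3.7.** Let $u\colon\omega_1\to T$ and $1\le\theta<\omega_1$. A set $S\subseteq\omega_1$ is *$\theta$-full for $u$* if there is $s\in T$ such that, for every $w\in\omega_1^{\,\theta}$, some $x\in S$ satisfies $s^\frown w\subseteq u(x)$.

**Lemma 3.8** (thinning lemma)**.** *If $S$ is $\theta\cdot\omega\cdot(\nu+2)$-full for $u$, then there are a set $S'\subseteq S$ which is $\theta$-full for $u$ and a certificate for $v$ which is countable-to-one on $S'$.*

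*Proof.* Put $\lambda:=\theta\cdot\omega$ and $S_r:=\{x\in S\mid r\subseteq u(x)\}$ for $r\in T$. Let $r_0$ witness the fullness of $S$. We try to build an increasing sequence $\langle r_i\mid i\le\nu+1\rangle$ with $|r_i|=|r_0|+\lambda\cdot i$, taking unions at limits. Given $r_i$ with $i\le\nu$, we look for $w\in\omega_1^{\,\lambda}$ such that $v(x){\restriction}i$ takes only countably many values on $S_{r_i^\frown w}$, and put $r_{i+1}:=r_i^\frown w$.

This cannot succeed for all $i\le\nu$. If it did, $S_{r_{\nu+1}}$ would be countable because $v$ is injective, but uncountable by fullness. Let $i$ be the stage at which it fails, and let $r:=r_i$. Then $i>0$, and

- for each $j<i$, $v(x){\restriction}j$ takes only countably many values on $S_r$;
- for each $w\in\omega_1^{\,\lambda}$, $v(x){\restriction}i$ takes uncountably many values on $S_{r^\frown w}$.

By CH, we can choose $y_w\in S_{r^\frown w}$ for $w\in\omega_1^{\,\lambda}$ so that the sequences $v(y_w){\restriction}i$ are pairwise distinct.

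**Case 1: $i$ is a limit.** Some $\zeta<\omega_1$ is above all entries of all the $v(y_w){\restriction}i$. The corresponding certificate (C1) is injective on $S':=\{y_w\mid w\in\omega_1^{\,\lambda}\}$. This set is $\lambda$-full, hence $\theta$-full.

**Case 2: $i=j+1$.** Choose $\zeta$ above all $\ulcorner v(y_w){\restriction}j\urcorner$, and define $t_w\in T$ by $\ulcorner t_w\urcorner=v(y_w)(j)$. The map $w\mapsto t_w$ is countable-to-one.

Let $\Lambda:=\omega_1^{\,\theta}$ be discrete, and identify $\omega_1^{\,\lambda}$ with the completely metrisable space $\Lambda^\omega$. Its meagre sets form a proper $\sigma$-ideal, and it has $\aleph_1$ basic open sets $[p]$, where $p\in\Lambda^{<\omega}$. We claim that there is $p$ such that

(α) for some $\varphi\in\Phi$, $\varphi(t_w)$ is unbounded on every basic open subset of $[p]$, or

(β) for some $b\in X$, the set $\{w\mid t_w\subseteq b\}$ is dense in $[p]$.

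Suppose that (α) fails for all $p$. Then for each $\varphi\in\Phi$ there is a pairwise disjoint family of basic open sets, with dense union, on each of which $\varphi(t_w)$ is bounded. A set which is meagre in every member of this family is meagre. So $(*)$ holds, and decisiveness gives $b\in X$ such that $\{w\mid t_w\subseteq b\}$ is non-meagre. This implies (β) for some $p$.

For each $a\in\Lambda$ we now choose $w_a\in[p^\frown a]$. Under (α), we make the values $\varphi(t_{w_a})$ pairwise distinct. Under (β), we arrange $t_{w_a}\subseteq b$. The set $S':=\{y_{w_a}\mid a\in\Lambda\}$ is $\theta$-full, as witnessed by $r$ followed by the blocks of $p$. The certificate (C2) with parameters $j,\varphi,\zeta$, or (C3) with parameters $j,b,\zeta$, respectively, is countable-to-one on $S'$. $\square$

*Proof of Theorem 3.1.* **The levels:** Write $k_\nu(\theta):=\theta\cdot\omega\cdot(\nu+2)$. By recursion on $m<\omega$, define countable ordinals $\theta_m$, $\Theta_m$ and $\nu_m$ by $\theta_0:=2$, $\Theta_0:=0$ and
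$$\theta_m:=k_{\nu_0}(k_{\nu_1}(\cdots k_{\nu_{m-1}}(2)\cdots)),\qquad\Theta_{m+1}:=\Theta_m+\theta_m,\qquad\nu_m:=\Theta_{m+1}+1.$$
Let $\Theta:=\sup_m\Theta_m$ and enumerate $\omega_1^{\,\Theta}$ as $\{z_\alpha\mid\alpha<\omega_1\}$. For $x<\omega_1$, list $\{z_\alpha\mid\alpha\le x\}$ as $\langle z^x_m\mid m<\omega\rangle$, with $z^x_0=z_x$. Define injections $u_m\colon\omega_1\to\omega_1^{\,\nu_m}$ by
$$u_m(x):=(z^x_m{\restriction}\Theta_{m+1})^\frown\langle x\rangle.$$

Every uncountable $S\subseteq\omega_1$ is $\theta_m$-full for $u_m$, for some $m$. Otherwise we could build $z\in\omega_1^{\,\Theta}$ block by block so that $z{\restriction}\Theta_{m+1}\not\subseteq u_m(x)$ for all $m$ and all $x\in S$. But every sufficiently large $x\in S$ has $z^x_m=z$ for some $m$.

**The family:** Let $I$ be the set of finite sequences $\langle\psi_n\mid n<m\rangle$, including the empty one, in which each $\psi_n$ is a certificate for $u_n$. Apply Lemma 3.3 to $I$. Suppose $\ell_b=\langle\psi_n\mid n<m\rangle$ and $s\in T$ has length less than $\nu_m$. Let $B(s,b)$ be the set of all $x$ for which there is $\xi$ such that, with $\eta:=\ulcorner b{\restriction}\xi\urcorner$,
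$$s^\frown\langle\eta\rangle\subseteq u_m(x),\qquad x<F_b(\xi),\qquad\psi_n(x)\ge\eta\ \text{ for all }n<m.$$
We call $m$ the *level* of $B(s,b)$. By the first two conditions, $B(s,b)$ follows $(s,b)$ under $u_m$. By the third, each $\psi_n$ is then countable-to-one on $B(s,b)$.

By Lemma 3.6(i), sets of the same level with different indices are almost disjoint. By Lemma 3.6(ii), applied to intersections, $B(s,b)$ has uncountable intersection with only countably many sets $B(s',b')$ of lower level. Remove these from $B(s,b)$ and call the result $A(s,b)$. The uncountable sets among the $A(s,b)$ form an almost disjoint family $\mathcal A$ of size at most $\mu$.

**Maximality:** Let $S$ be uncountable, and take $m$ such that $S$ is $\theta_m$-full for $u_m$. Apply Lemma 3.8 with $u=u_m$ and with $v=u_0,\dots,u_{m-1}$ in turn. We obtain a set $S'\subseteq S$ which is $2$-full for $u_m$, say with witness $s$, and a sequence $\ell=\langle\psi_n\mid n<m\rangle\in I$ whose entries are countable-to-one on $S'$.

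For every $\eta$, uncountably many $x\in S'$ satisfy $s^\frown\langle\eta\rangle\subseteq u_m(x)$. Choose one of them, $x_\eta$, with $\psi_n(x_\eta)\ge\eta$ for all $n<m$. Lemma 3.3, applied to $\ell$ and $G(t):=x_{\ulcorner t\urcorner}$, gives $b$ such that $S\cap B(s,b)$ is uncountable.

Among all sets $B(s',b')$ having uncountable intersection with $S$, take one of least level. Each of the countably many sets removed from it meets $S$ in a countable set. So $S\cap A(s',b')$ is uncountable.

**Non-triviality:** For all $\alpha,\eta<\omega_1$ there is $x$ with $\langle\alpha,\eta\rangle\subseteq u_0(x)$. As above, Lemma 3.3 with the empty sequence gives, for each $\alpha$, an uncountable set $B(\langle\alpha\rangle,b)$ of level $0$. These sets belong to $\mathcal A$ and are pairwise disjoint. Hence $|\mathcal A|\ge\aleph_1$, and so $\mathfrak a(\omega_1)\le\mu$. $\square$

## 4. The Characteristics $\mathfrak a_e(\kappa)$, $\mathfrak a_p(\kappa)$ and $\mathfrak a_g(\kappa)$

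We return to an arbitrary uncountable $\kappa=\kappa^{<\kappa}$.

**Theorem 4.1.** *We have $\mathfrak a_e(\kappa)=\mathfrak a_p(\kappa)=\mathfrak a_g(\kappa)=\mathfrak b(\kappa)$ if either*

(a) *$\kappa$ is a successor cardinal and $\mathfrak d(\kappa)<2^\kappa$, or*

(b) *$\mathrm{non}(\mathcal M_\kappa)=\mathfrak b(\kappa)$.*

*Consequently, for every successor $\kappa=\kappa^{<\kappa}$,*
$$\mathfrak b(\kappa)\le\mathfrak a_e(\kappa),\ \mathfrak a_p(\kappa),\ \mathfrak a_g(\kappa)\le\mathfrak d(\kappa).$$

A single group will give all three upper bounds. Its generators encode branches of $T$ and are then altered on sparse sets. This device comes from the Borel constructions of Horowitz and Shelah on $\omega$ ([HS16a], [HS16b]), which use continuum many branches. Decisiveness lets us manage with $\mathfrak b(\kappa)$ many.

The lower bound is known (see [BHZ]). We include a proof, which adapts Kastermans' orbit tree argument (see [FSw21, Section 2]).

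**Lemma 4.2.** $\mathfrak b(\kappa)\le\mathfrak a_e(\kappa),\mathfrak a_p(\kappa),\mathfrak a_g(\kappa)$.

*Proof.* A bounded eventually different family of functions is clearly not maximal. Let $H$ be a set of fewer than $\mathfrak b(\kappa)$ permutations. Choose $f$ dominating $\xi\mapsto\sup(h[\xi+1]\cup h^{-1}[\xi+1])$ for all $h\in H$. The closure points of $f$ cut $\kappa$ into intervals, and each $h\in H$ maps all but a small number of them onto themselves.

Define an involution $\iota$ recursively: match the least unmatched point with a point of another interval, one which has not been touched so far. The multigraph on the intervals with an edge for each pair $\{x,\iota(x)\}$ is a forest. Moreover, $\iota$ is eventually different from every $h\in H$, which settles the claim for $\mathfrak a_p(\kappa)$.

Now let $H$ be a cofinitary group. Each element of $\langle H,\iota\rangle$ is conjugate to an element of $H$, to $\iota$, or to a product $h_n\iota\cdots h_1\iota$ with $n\ge1$ and all $h_i\in H\setminus\{\mathrm{id}\}$. For all but a small set of starting points, each $h_i$ in the evaluation of this product moves the current point to a different point of the same interval. The evaluation then traces a non-backtracking walk in the forest and cannot return. So $\langle H,\iota\rangle$ is cofinitary. $\square$

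**Definition 4.3.** A *net* is a family $\mathcal Q$ of partial functions from $\kappa$ to $\kappa$ such that

(N1) distinct members of $\mathcal Q$ have almost disjoint domains,

(N2) if $q\in\mathcal Q$ and $\eta<\eta'$ lie in $\mathrm{dom}(q)$, then $q(\eta)<\eta'$, and

(N3) every $G\in\kappa^\kappa$ agrees with some $q\in\mathcal Q$ at $\kappa$ points.

**Lemma 4.4.** *Under either hypothesis of Theorem 4.1, there is a net of size at most $\mathfrak b(\kappa)$.*

*Proof.* (a) Let $\kappa=\rho^+$. The $2^\kappa$ functions $\xi\mapsto\ulcorner c{\restriction}\xi\urcorner$, for $c\in\kappa^\kappa$, are pairwise eventually different. Since $\mathfrak d(\kappa)<2^\kappa$, more than $\mathfrak d(\kappa)$ of them are $<^*$-below a single function $f$. Composing with injections $f(\xi)\to\rho$ gives pairwise eventually different functions $a_\alpha\colon\kappa\to\rho$ for $\alpha<\mathfrak b(\kappa)$.

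As Hyttinen [Hyt06] showed, there are functions $h_\alpha$, for $\alpha<\mathfrak b(\kappa)$, such that every member of $\kappa^\kappa$ agrees with one of them at $\kappa$ points. Namely, fix surjections $j_\gamma\colon\rho\to\gamma+1$ and take all $\xi\mapsto j_{f'(\xi)}(i)$, where $i<\rho$ and $f'$ ranges over an unbounded family. Since $\kappa^\rho=\kappa$, we may regard the values $h_\alpha(\xi)$ as elements of $\kappa^\rho$.

Identify $\kappa$ with $\kappa\times\rho$ and define $q_\alpha$ on the graph of $a_\alpha$ by
$$q_\alpha(\xi,a_\alpha(\xi)):=h_\alpha(\xi)(a_\alpha(\xi)).$$
Then (N1) holds. For (N3), choose $h_\alpha$ agreeing with $\xi\mapsto\langle G(\xi,i)\mid i<\rho\rangle$ at $\kappa$ points.

The closure points of $q_\alpha$ cut $\kappa$ into intervals of size at most $\rho$. Split $q_\alpha$ into $\rho$ partial functions whose domains meet each interval at most once. This secures (N2) and preserves (N1) and (N3).

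(b) Enumerate $T$ in order type $\kappa$ so that every node comes after its proper initial segments. Along this enumeration, choose a strictly increasing $c\colon T\to\kappa$ with $c(t)$ above all entries of $t$. For $y$ in a non-meagre set of size $\mathfrak b(\kappa)$, put $q_y(c(y{\restriction}\xi)):=y(\xi)$. Then (N1) and (N2) hold. For each $G$, the set of $y$ with $y(\xi)=G(c(y{\restriction}\xi))$ for unboundedly many $\xi$ is comeagre, which gives (N3). $\square$

From now on let $\mu:=\mathfrak b(\kappa)$. Fix a net $\mathcal Q$ of size at most $\mu$ and a pair $(X,\Phi)$ as in Theorem 2.3.

Let $\Omega$ be the forest of finite sequences $y=\langle x,t_1,\dots,t_n\rangle$ with $x<\kappa$, $n\ge0$ and $t_i\in T$. We call $\mathrm{rt}(y):=x$ the *root* and the $t_i$ the *labels* of $y$, and we identify $x$ with $\langle x\rangle$. Fix a bijection $r\colon\Omega\to\kappa$.

**Definition 4.5.** For $b\in X$, define a perfect matching $M_b$ of $\Omega$ by recursion on length: a node $y$ which is not matched with its parent is matched with its child $y^\frown\langle b{\restriction}r(y)\rangle$. Let $\sigma_b$ be the corresponding involution.

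For finite $F\subseteq X$, an *$F$-cell* is an orbit of the countable group $\langle\sigma_b\mid b\in F\rangle$. Let $O_F$ be the union of the $F$-cells which contain a root.

Each $F$-cell is a countable connected subset of the forest and contains at most one root. If $y\in O_F$, then every edge on the path from $\mathrm{rt}(y)$ to $y$ belongs to some $M_b$ with $b\in F$.

**Definition 4.6.** Let $\Psi$ consist of the following functions from $\Omega$ to $\kappa$:

- for $\varphi\in\Phi$, $\varphi^*(y)$ is the maximum of $\varphi$ on the labels of $y$, and $0$ if $y$ is a root;
- for finite $E\subseteq X$, $\psi_E(y):=r(y)$ if $y\notin O_E$ and every label of $y$ is an initial segment of a member of $E$, and $\psi_E(y):=0$ otherwise.

**Lemma 4.7.** *Every $\psi\in\Psi$ is bounded on $O_F$, for every finite $F\subseteq X$.*

*Proof.* The labels of points of $O_F$ are initial segments of members of $F$, so $\varphi^*$ is bounded on $O_F$.

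Suppose $y\in O_F$ and $\psi_E(y)>0$. As $y\notin O_E$, some edge on the path to $y$ belongs to $M_b$ for some $b\in F\setminus E$. Let $z$ be the parent node of this edge. The label $b{\restriction}r(z)$ is an initial segment of a member of $E$, and this holds for only a small set of $z$. Since $y$ lies in the $F$-cell of $z$, there is only a small set of such $y$. $\square$

Fix $\pi\colon\kappa\to T$ with all fibres stationary, and let $C_s:=\{x<\kappa\mid s\subseteq\pi(x)\}$. Call $L\subseteq\kappa$ *null* if every $s\in T$ has an extension $s'$ such that $L\cap C_{s'}$ is non-stationary. Since $T$ is closed under increasing unions of length less than $\kappa$, the null sets form a proper $\kappa$-complete ideal. It contains all non-stationary sets. If $P$ is positive, there is $s$ such that $P\cap C_{s'}$ is positive for every $s'\supseteq s$.

**Lemma 4.8** (trichotomy lemma)**.** *If $g\colon\Omega\to\Omega$ has small fibres, then one of the following holds:*

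(i) *for some $w\in\langle\sigma_b\mid b\in X\rangle$, the set $\{x<\kappa\mid g(x)=w(x)\}$ is positive;*

(ii) *there are $s\in T$ and $\psi\in\Psi$ such that $\psi\circ g$ is unbounded on $C_{s^\frown\langle\eta\rangle}$ for every $\eta<\kappa$;*

(iii) *there is $s\in T$ such that every $C_{s^\frown\langle\eta\rangle}$ contains $\kappa$ points $x$ with $\mathrm{rt}(g(x))>x$.*

*Proof.* Suppose that (ii) and (iii) fail. By the failure of (ii),

$(\dagger)$ for every positive $P$ and every $\psi\in\Psi$, there is $s$ such that $P\cap C_s$ is positive and $\psi\circ g$ is bounded on $C_s$.

By the failure of (iii), the set of $x$ with $\mathrm{rt}(g(x))>x$ is null. So there is a positive set $L$ on which $\mathrm{rt}(g(x))\le x$ and $g(x)$ has a fixed number $n$ of labels.

Let $1\le i\le n$, and let $t_x$ be the $i$-th label of $g(x)$. Applying $(\dagger)$ to the functions $\varphi^*$ shows that $(*)$ holds on any positive subset of $L$, with $\mathcal C$ consisting of the traces of the $C_s$. Using decisiveness $n$ times, we find a finite $E\subseteq X$ and a positive subset of $L$ on which all labels of $g(x)$ are initial segments of members of $E$.

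By $(\dagger)$, $\psi_E\circ g$ is bounded on a further positive subset. But $r\circ g$ exceeds any given bound outside a small set, so $g(x)\in O_E$ on a positive subset of $L$. By $\kappa$-completeness, a single $w\in\langle\sigma_b\mid b\in E\rangle$ satisfies $g(x)=w(\mathrm{rt}(g(x)))$ on a positive set $P\subseteq L$.

If $\mathrm{rt}(g(x))<x$ held on a stationary subset of $P$, Fodor's lemma would make $g$ constant on a stationary set. Thus $\mathrm{rt}(g(x))=x$ on a positive subset of $P$, and (i) holds. $\square$

We now use the net to prepare for cases (ii) and (iii).

**Lemma 4.9.** *There are injective partial functions $p_b$ from the roots to $\Omega$, for $b\in X$, such that:*

(P1) *the edges of $M_b$ at the points $x$ and $p_b(x)$, for $x\in\mathrm{dom}(p_b)$, are all distinct;*

(P2) *the sets $\mathrm{dom}(p_b)$ are null and pairwise almost disjoint;*

(P3) *either $\mathrm{rt}(p_b(x))>x$ for all $x\in\mathrm{dom}(p_b)$, in which case we call $p_b$* rising, *or $\mathrm{ran}(p_b)\cap O_F$ is small for every finite $F\subseteq X$;*

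(P4) *if $g$ has small fibres and satisfies* (ii) *or* (iii) *of Lemma 4.8, then $g$ agrees with some $p_b$ at $\kappa$ points.*

*Proof.* Let $I:=\Psi\cup\{\uparrow\}$, a set of size at most $\mu$. Choose pairwise almost disjoint sets $N_\ell\in[\kappa]^\kappa$ for $\ell\in I$, with increasing enumerations $n_\ell$. Each $\mathcal Q_\ell:=\{q\circ n_\ell^{-1}\mid q\in\mathcal Q\}$ is a net, and members of different $\mathcal Q_\ell$ have almost disjoint domains. Fix an injection $(x,y)\mapsto[x,y]$ from $\Omega^2$ to $\kappa$ with $[x,y]\ge r(x),r(y)$.

For $\ell\in I$, $q\in\mathcal Q_\ell$ and $s\in T$, let $p_{\ell,q,s}$ be the set of pairs $(x,y)$ such that, for some $\eta\in\mathrm{dom}(q)$,

- $q(\eta)=[x,y]$, $x\in C_{s^\frown\langle\eta\rangle}$ and $r(x),r(y)\ge\eta$, and
- $\ell(y)\ge\eta$ if $\ell\in\Psi$, while $\mathrm{rt}(y)>x$ if $\ell={\uparrow}$.

By (N2), pairs arising from different $\eta$ have no point in common. So $p_{\ell,q,s}$ is an injective function, and it satisfies (P3) by Lemma 4.7.

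Its domain is contained in $C_s$ and meets each $C_{s^\frown\langle\eta\rangle}$ at most once, so it is null. Two different triples with the same $s$ give almost disjoint domains by (N1). Two triples with different $s$ give domains sharing at most one point.

Suppose that $g$ satisfies (ii) with $s$ and $\psi$, or (iii) with $s$. Put $\ell:=\psi$ or $\ell:={\uparrow}$, respectively. For each $\eta$ choose $x_\eta\in C_{s^\frown\langle\eta\rangle}$ with $r(x_\eta),r(g(x_\eta))\ge\eta$ such that $(x_\eta,g(x_\eta))$ meets the second requirement above. By (N3) applied to $\eta\mapsto[x_\eta,g(x_\eta)]$, some $p_{\ell,q,s}$ agrees with $g$ at $\kappa$ points.

It remains to arrange (P1). Within each $p_{\ell,q,s}$, draw an arrow from a pair $(x,y)$ to any other pair which contains the parent of $y$. All out-degrees are at most one, so this graph is $3$-colourable. Split the function into its three colour classes. Assign the resulting functions, at most $\mu$ in all, to distinct elements $b\in X$, and assign the empty function to the remaining $b$.

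Finally, obtain $p_b$ by deleting the pairs $(x,y)$ with $y\in\{x,\sigma_b(x)\}$. By (P3), these form a small set. Now no two of the points occurring in $p_b$ are equal or joined by an edge of $M_b$. Thus (P1) holds, and the other properties are preserved. $\square$

**Definition 4.10.** Obtain $M'_b$ from $M_b$ by performing, for each $x\in\mathrm{dom}(p_b)$ and with $y:=p_b(x)$, the *switch* which replaces
$$\{x,\sigma_b(x)\},\ \{y,\sigma_b(y)\}\qquad\text{by}\qquad\{x,y\},\ \{\sigma_b(x),\sigma_b(y)\}.$$
By (P1), $M'_b$ is a perfect matching. Let $\tau_b\supseteq p_b$ be its involution, and let $H:=\langle\tau_b\mid b\in X\rangle$.

**Lemma 4.11.** *$H$ is cofinitary.*

*Proof.* Fix a finite $F\subseteq X$. We regard edges from matchings with different indices as different, and count loops and double edges as cycles.

For $b\in F$ and $x\in\mathrm{dom}(p_b)$, draw a directed *link* from the $F$-cell of $x$ to the $F$-cell of $p_b(x)$. A *cluster* is the union of the cells in a connected component of the resulting multigraph. Clusters are countable and are closed under $\tau_b$ for $b\in F$. Call a cluster *exceptional* if it contains

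- a point $z$ with $b{\restriction}r(z)=b'{\restriction}r(z)$ for distinct $b,b'\in F$,
- a point of $\mathrm{dom}(p_b)\cap\mathrm{dom}(p_{b'})$ for distinct $b,b'\in F$, or
- a point of $\mathrm{ran}(p_b)\cap O_F$, where $b\in F$ and $p_b$ is not rising.

By (P2) and (P3), the union of the exceptional clusters is small. Consider any other cluster.

By the first clause, the edges of the $M_b$, for $b\in F$, make each of its cells a tree. By the second, at most one link leaves each cell, and none leaves a cell without a root. By the third, each link leads to a cell with a larger root or with no root. So there is no directed cycle of links. When all out-degrees are at most one, every undirected cycle is directed. Hence the links form a tree on the cells of the cluster.

Perform the countably many switches in the cluster one at a time. Since the links form a tree, the two edges removed at any step lie in different components of the current graph. If that graph is a forest, removing them splits two trees into four, and the new edges join these in two pairs. So we have a forest at every finite stage. Any cycle in the final graph would be present at a finite stage. Therefore the $M'_b$, for $b\in F$, form a forest on the cluster.

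A word $\tau_{b_n}\cdots\tau_{b_1}$ with $n\ge1$, all $b_i\in F$ and $b_i\ne b_{i+1}$ moves each point of the cluster along a non-backtracking walk in this forest. So all its fixed points lie in exceptional clusters. Every element of $H$ other than the identity is given by such a word for some $F$. $\square$

**Lemma 4.12** (maximality)**.** *Every $g\colon\Omega\to\Omega$ with small fibres agrees with some element of $H$ at $\kappa$ points.*

*Proof.* In cases (ii) and (iii) of Lemma 4.8, use (P4). In case (i), let $g$ agree with $w=\sigma_{b_n}\cdots\sigma_{b_1}$ on a positive set of roots. Put $F:=\{b_1,\dots,b_n\}$ and $w':=\tau_{b_n}\cdots\tau_{b_1}$. For a root $x$, we have $w'(x)=w(x)$ unless, for some $b\in F$, either $x\in\mathrm{dom}(p_b)$ or the $F$-cell of $x$ meets $\mathrm{ran}(p_b)$.

The first possibility defines a null set by (P2). If $p_b$ is not rising, the second defines a small set by (P3). If $p_b$ is rising, each such $x$ equals $\mathrm{rt}(p_b(x'))$ for some $x'<x$. Choosing $x'$ gives an injective regressive function, so these $x$ form a non-stationary set.

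Hence $g$ agrees with $w'$ on a positive set, which has size $\kappa$. $\square$

*Proof of Theorem 4.1.* Assume (a) or (b), and identify $\Omega$ with $\kappa$. By Lemmata 4.11 and 4.12, $H$ is a maximal eventually different family of permutations, and $|H|\le\mathfrak b(\kappa)$. Every cofinitary group is an eventually different family, so $H$ is also a maximal cofinitary group.

Adding the $\kappa$ constant functions to $H$ gives an eventually different family of functions. It is maximal, because a function either has small fibres or agrees with a constant at $\kappa$ points. Together with Lemma 4.2, this proves the three equalities.

For the last assertion, use (a) if $\mathfrak d(\kappa)<2^\kappa$. If $\mathfrak d(\kappa)=2^\kappa$, the upper bound is trivial. $\square$

## 5. Open Questions

**Question A.** *The following concern the scope of Theorem 3.1:*

*(Q1) Does* CH *imply $\mathfrak a(\omega_1)\le\mathfrak d(\omega_1)$?*

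*(Q2) Does $\mathfrak b(\kappa)=\mathfrak d(\kappa)$ imply $\mathfrak a(\kappa)=\mathfrak b(\kappa)$ for every successor $\kappa=\kappa^{<\kappa}$?*

For (Q1), it would suffice to find a decisive pair with $|X|=\mathfrak d(\omega_1)$ and $|\Phi|\le\mathfrak d(\omega_1)$. For (Q2) with $\kappa=\rho^+>\omega_1$, the Ulam argument produces $\rho$ levels. One would then have to avoid infinitely many lower levels at once, whereas Lemma 3.8 can only be iterated finitely often.

**Question B.** *The following concern the scope of Theorem 4.1:*

*(Q3) Does $\mathfrak a_g(\kappa)\le\mathfrak d(\kappa)$ hold at successor cardinals with $\kappa^{<\kappa}>\kappa$?*

*(Q4) Is $\max\{\mathfrak d(\kappa),\mathrm{non}(\mathcal M_\kappa)\}<\mathfrak a_g(\kappa)$ consistent for inaccessible $\kappa$?*
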